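# Minimum-cost transfers between moons with prescribed escape and capture patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

This work determines the least $\Delta v$ of a direct transfer between two moons when the motion near each moon follows a prescribed pattern, such as a takeoff, a temporary capture or a landing. The setting is the patched two-body/three-body model with inclined moon orbits. Existing access maps provide single-impulse connections for some pairs of trajectories and some phases of the moons, with no guarantee of optimality. Here, under explicit conditions, the minimum over all patterns, epochs and impulsive or continuous thrust programs is reduced to a minimization over two invariant manifolds. Every single-impulse transfer costs strictly more. All patterns adjacent to the manifolds share this optimal cost and approach it exponentially with the number of turns made near the gateways. The corresponding transfers need at most three impulses and exist twice per revolution of the departure moon, whatever the phase of the arrival moon. The formulas are illustrated for Ganymede and Europa.

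## Nomenclature

| Symbol | Meaning |
|---|---|
| $q,\ Q$ | periapsis and apoapsis radii of a planet-centered conic |
| $x,\ y,\ s$ | $1/q$, $1/Q$ and $x+y$ |
| $E,\ h,\ T$ | energy, angular momentum and period of a conic |
| $V$ | speed at apoapsis |
| $n,\ P$ | mean motion and period of a moon |
| $\psi$ | angle between the orbital planes of the moons |
| $J$ | Jacobi constant |
| $z$ | rotating-frame state on a sphere of influence (SoI) |
| $\Gamma,\ D$ | cut of a manifold with the SoI, and the disk that it bounds |
| $C$ | cost of the two-impulse apsidal transfer |
| subscripts $1,\ 2$ | inner and outer moon or conic |
| subscripts $d,\ a$ | departure and arrival |

## I. Introduction

The moons of the giant planets are priority targets for exploration [1]. A mission that visits several of them must combine economical transfers with useful motion near each body.

Invariant manifolds of the circular restricted three-body problem (CR3BP) were used to connect Ganymede and Europa in the Petit Grand Tour [2]. Repeated resonant flybys can reduce the cost to tens of m/s, but they take months or years [3, 4]. For direct transfers, Fantino and Castelli [5] replaced the manifolds with planet-centered conics far from the moons. The Moon-to-Moon Analytical Transfer (MMAT) method [6] extended this construction to inclined orbits. When the conics do not intersect, as for the inner large moons of Saturn, the gap has been bridged with numerically computed low-thrust arcs [7]; see also [8].

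The closest work is that of Canales, Howell, Fantino and Gilliam [9], who combined MMAT with finite-time Lyapunov exponent (FTLE) maps to select a pattern at each end of a transfer. Their access maps have three limitations:

- A connection exists only for some trajectory pairs and departure epochs.
- The phase of the arrival moon is an output, although on a real date it is fixed.
- The cost is read from a grid of single-impulse solutions, so its distance from the optimum is unknown.

The objective of this contribution is to remove these limitations in the same model. The main result, Theorem 3, identifies the optimal cost over all patterns and shows that it is the same for every pattern adjacent to the manifolds. It rests on a monotonicity property of the cost at fixed Jacobi constant (Lemma 3), and it supports the empirical use of manifolds to bound the access maps in [9].

Several ingredients are classical. The apsidal transfer with a split plane change, and its optimality for moderate radius ratios and inclinations, belong to the theory of time-free transfers [10, 11]. Apsides serve as state variables in [12], and a related global argument appears in [13]. An independent proof with an explicit range is given here because Lemma 3 needs its inequalities. Dividing an impulse to insert phasing orbits is the idea behind the iso-impulse trajectories of [14, 15]. The passage of trajectories near a Lyapunov orbit was described by Conley [16].

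Section II defines the model, and Section III finds the minimum cost between two conics. Sections IV and V treat the dependence on the epoch and on the pattern. Section VI applies the formulas to Ganymede and Europa, Section VII compares the two directions of travel, and Section VIII concludes.

## II. Background and methodology

### A. Dynamical model

The model is that of [6, 9], with the gravitational parameter of the planet set to one. The moons follow circular orbits whose planes form an angle $\psi$. Inside the SoI of a moon, the spacecraft coasts in the planar planet–moon CR3BP.

Between the departure crossing $z_d$ and the arrival crossing $z_a$, only the planet attracts the spacecraft, even if it passes near a moon again. On this leg, any finite number of impulses and any integrable thrust acceleration are allowed. The cost $\Delta v$ is the sum of the impulse magnitudes plus the integral of the acceleration magnitude.

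Each crossing state defines a conic in the plane of its moon. Changing the epoch of the crossing rotates this conic in its plane, by one turn per period of the moon. For an ellipse,

$$
h=h(s)=\sqrt{2/s},\qquad m(s):=-\frac{dh}{ds}=\frac{h}{2s}=\frac{1}{\sqrt{2s^3}}. \tag{1}
$$

The speeds at periapsis and apoapsis are $xh$ and $V=yh$. They satisfy

$$
V_x=-ym,\qquad V_y=(2x+y)m,\qquad V^2\le y. \tag{2}
$$

The rotating-frame speed obeys $v_{\rm rot}^2=2E+2/r-2nh+n^2r^2$, where $r$ is the distance to the planet. Hence, **at a fixed position, holding $J$ constant is exactly the same as holding $E-nh$ constant.**

### B. The MMAT method

A single impulse must be applied at a common point of the two conics. If $u$ is the reciprocal radius of that point, the least cost is given by

$$
\Delta v^2=(h_1^2+h_2^2-2h_1h_2\cos\psi)\,u^2+(w_1-w_2)^2,\qquad w_j^2=h_j^2(x_j-u)(u-y_j), \tag{3}
$$

where $w_j\ge0$ are the radial speeds. This expression is convex in $u$. Indeed,

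$$
(w_1-w_2)^2=\sup_{\lambda>0}\left[(1-\lambda)w_1^2+(1-1/\lambda)w_2^2\right],
$$

so Eq. (3) is a supremum of quadratics with leading coefficient $\lambda h_1^2+h_2^2/\lambda-2h_1h_2\cos\psi\ge0$. A local minimum of Eq. (3) is therefore the best MMAT connection of the pair.

### C. Gateways and patterns

Consider an inward transfer at fixed $J_d$ and $J_a$. The following assumption records the tube structure [16, 17] on which the maps of [9] also rely, together with the way the tubes meet the SoI.

**(A1)** The departure Lyapunov orbit has multipliers $\Lambda_d>1$ and $1/\Lambda_d$. The branch of its unstable manifold that leaves the moon does so without impact and first meets the SoI in a closed curve $\Gamma_d$. In the surface of SoI states with $J=J_d$, this curve bounds a compact disk $D_d$. The interior of $D_d$ consists of the first crossings of the trajectories that escape through the gateway. All crossings in $D_d$ are transversal and lie ahead of the moon. With time reversed, the same holds for $\Lambda_a$, $\Gamma_a$ and $D_a$ at the arrival moon, where the crossings also lie ahead of the moon.

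A *departure pattern* is an open set of states, at the given Jacobi constant, that have just completed a desired arc near the moon. Examples are a takeoff, a given number of revolutions, or an entry through the other gateway. The trajectories of a pattern that later escape fill a subset of $D_d$, corresponding to lobes of an FTLE map.

A pattern is *adjacent* if one of its trajectories subsequently tends to the Lyapunov orbit without impact. Such patterns are found by following the moon-side stable manifold backward in time. Arrival patterns are defined with time reversed.

## III. Minimum cost between two conics

### A. The two-impulse transfer

Let the conics satisfy $q_1<q_2$ and $Q_1<Q_2$. Place both periapses on the same half of the line of nodes, and join the conics by the ellipse with apsides $q_1$ and $Q_2$. The speeds involved at $q_1$ and at $Q_2$ are

$$
\alpha_1=x_1h_1<\alpha_2=x_1h(x_1+y_2),\qquad \beta_1=y_2h(x_1+y_2)<\beta_2=y_2h_2,
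$$

with $\beta_2<\alpha_1$. Define $\kappa\in[0,\beta_1)$ by

$$
\psi=\Psi(\kappa):=\arccos\frac{\kappa}{\alpha_2}-\arccos\frac{\kappa}{\alpha_1}+\arccos\frac{\kappa}{\beta_2}-\arccos\frac{\kappa}{\beta_1}. \tag{4}
$$

Since $\Psi'>0$, there is at most one root. Each impulse is taken along a line at distance $\kappa$ from the origin of velocity space. The two impulses then turn the plane through a total angle $\psi$, at the cost

$$
C=\sqrt{\alpha_2^2-\kappa^2}-\sqrt{\alpha_1^2-\kappa^2}+\sqrt{\beta_2^2-\kappa^2}-\sqrt{\beta_1^2-\kappa^2}. \tag{5}
$$

Write $C_0=\alpha_2-\alpha_1+\beta_2-\beta_1\le C$ for the coplanar value. The following condition is used throughout.

**(H)** The conics satisfy $q_1<q_2$ and $Q_1<Q_2$, Eq. (4) has a root, and, in units with $q_1=1$, there is a number $\nu$ such that

$$
\tfrac12\le\nu<\tfrac12(V_1+V_2-3C),\qquad \kappa^2(1+\nu^2)\le\nu^4 .
$$

Section III.C gives simple sufficient conditions.

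**Theorem 1.** *Under (H), every transfer between the two conics costs at least $C$, for any orientations of the conics in their planes, any duration and any thrust program. A single-impulse transfer costs strictly more than $C$.*

### B. Proof of the lower bound

The proof constructs a function that differs by $C$ between the conics and that no maneuver can change by more than its cost. Impulses are regarded as straight segments in velocity space at fixed position. Let $\vartheta$ be the angle between the angular momentum of the spacecraft and that of the inner conic.

**Lemma 1.** *Let $f(x,y)$ be locally Lipschitz and piecewise smooth on an open set of ellipses. Suppose that, wherever $f$ is smooth and $x>y$,*

$$
\left(\frac{f_y}{xm}\right)^2+\left(\frac{\kappa}{xh}\right)^2\le L^2,\qquad
\left(\frac{f_x}{ym}\right)^2+\left(\frac{\kappa}{yh}\right)^2\le L^2 .
$$

*Then $f+\kappa\vartheta$ changes by at most $L\,\Delta v$ along any controlled arc in that set.*

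*Proof.* Regard $f$ as a function of $(E,h)$. Its velocity gradient is $f_E\mathbf v+f_h r\,\hat{\mathbf t}$, where $\hat{\mathbf t}$ is the transverse unit vector. The velocity gradient of $\vartheta$ is normal to the orbit plane and has length at most $r/h$. Thus

$$
|\nabla_{\mathbf v}(f+\kappa\vartheta)|^2\le G(r):=f_E^2\left(2E+\frac2r\right)+2hf_Ef_h+\left(f_h^2+\frac{\kappa^2}{h^2}\right)r^2. \tag{6}
$$

On a given orbit $G$ is convex in $r$, so it is largest at an apsis. At an apsis the gradient of $f$ is tangential. A tangential impulse at periapsis keeps $x$ fixed and changes the speed by $-xm\,dy$, while one at apoapsis keeps $y$ fixed and changes the speed by $-ym\,dx$. Hence $G(q)$ and $G(Q)$ are the two expressions in the statement.

The gradient bound therefore holds almost everywhere. By continuity, $f+\kappa\vartheta$ is locally $L$-Lipschitz in $\mathbf v$ at every position, which covers impulses. The function is constant during coasts. Comparing a thrust arc with the osculating coast shows that its rate of change is at most $L$ times the acceleration, almost everywhere in time. ∎

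**Confinement.** By Eq. (2), Lemma 1 applies to $f=V$ with $\kappa=0$ and $L=3$. Extend $V$ by zero to non-elliptic and rectilinear states. The extension is continuous because $V\le\sqrt y$ and $V\le h/r$.

On a transfer of cost at most $C$, every state then satisfies $V\ge V_1-3c$ and $V\ge V_2-3(C-c)$, where $c$ is the cost between that state and the inner conic. Adding these inequalities shows that the transfer stays in the open set

$$
\Omega=\{V>\nu\}.
$$

In particular, both conics and the ellipse joining them belong to $\Omega$.

**The comparison function.** For an orbit with reciprocal apsides $u$ and $u'$, in either order, put $s=u+u'$ and define

$$
\sin\delta(u,u')=\frac{\kappa}{u\,h(s)},\qquad \varphi(u,u')=m(s)\,u\cos\delta(u,u'),
$$

$$
K(u,u'):=\frac{\partial\varphi}{\partial u}=\frac{m(s)}{\cos\delta}\left[1-\frac us\left(\frac32-\sin^2\delta\right)\right]. \tag{7}
$$

Three properties of $K$ are needed:

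- **(i)** $K(x,y)<K(y,x)$ if $x>y$.
- **(ii)** $K(u,u')>0$ if $u\le u'$.
- **(iii)** $|K(u,u')|\le m(s)/(2\cos\delta)$ if $u\ge u'$ and $\delta\le45^\circ$.

Properties (ii) and (iii) are immediate from Eq. (7). For (i), fix $s$ and write

$$
\frac Km=\frac{u-\kappa^2/4}{R}-\frac{3R}{2s},\qquad R=\sqrt{u^2-\kappa^2s/2}.
$$

The first term has $u$-derivative $\kappa^2(u-2s)/(4R^3)\le0$, and the second term is strictly decreasing.

With $g(v)=\sqrt{v^2-\kappa^2}-\kappa\arccos(\kappa/v)$, one has $g'=\sqrt{1-\kappa^2/v^2}$. Therefore

$$
\varphi(u,u')=-\frac{\partial}{\partial u'}\,g\big(u\,h(u+u')\big). \tag{8}
$$

Set $\bar y=\min(y,y_1)$, $x^+=\max(x,x_1)$ and $x^-=\min(x,x_1)$, and define

$$
S(x,y)=\int_{\bar y}^{y_1}\varphi(x^+,\eta)\,d\eta+\int_{x^-}^{x_1}\varphi(\bar y,\xi)\,d\xi. \tag{9}
$$

Equations (4), (5) and (8) give

$$
S(x_1,y_1)=0,\qquad S(x_2,y_2)+\kappa\psi=C. \tag{10}
$$

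**Lemma 2.** *On $\Omega$, the function $S$ is well defined and locally Lipschitz. Where it is smooth,*

$$
|S_x|\le\varphi(y,x),\qquad |S_y|\le\varphi(x,y).
$$

*For $x<x_1$ and $y<y_1$, one has $S_x=-\varphi(y,x)$, and the second inequality is strict.*

*Proof.* Take $x_1=1$. By Eq. (2), $y>\nu^2\ge1/4$ on $\Omega$, and $V$ increases with $y$ and decreases with $x$. Each orbit used below either lies in $\Omega$ or has $x\le1$ and $y>\nu^2$. In both cases its speeds exceed $V(1,\nu^2)$, and

$$
V(1,\nu^2)^2=\frac{2\nu^4}{1+\nu^2}\ge2\kappa^2 .
$$

All angles $\delta$ are therefore below $45^\circ$. Thus $S$ is continuous and piecewise smooth, with locally bounded derivatives.

*Case 1: $x<1$ and $y<y_1$.* Here $S_x=-\varphi(y,x)$, and by (i),

$$
-S_y=\varphi(1,y)-\int_x^1K(y,\xi)\,d\xi<\varphi(1,y)-\int_x^1K(\xi,y)\,d\xi=\varphi(x,y).
$$

For the opposite bound, the second integral in Eq. (9) equals $g(V(x,y))-g(V(1,y))$. Differentiating with Eq. (2) gives

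$$
\begin{aligned}
\varphi(x,y)-S_y={}&m(1+y)\left[\cos\delta(1,y)+(2+y)\cos\delta(y,1)\right]\\
&-m(x+y)\left[(2x+y)\cos\delta(y,x)-x\cos\delta(x,y)\right].
\end{aligned}
$$

The first bracket is at least $(3+y)/\sqrt2$. The second is at most $x+y$, because $\cos\delta(x,y)\ge\cos\delta(y,x)$. Using $x+y\ge2y$,

$$
\varphi(x,y)-S_y\ge\frac{3+y}{2(1+y)^{3/2}}-\frac1{2\sqrt y}.
$$

The right side is positive exactly when $3y^2+6y>1$, which holds for $y>1/4$.

*Case 2: $x\ge1$ and $y\le y_1$.* Here $S_y=-\varphi(x,y)$ and $S_x=\int_y^{y_1}K(x,\eta)\,d\eta$. All the orbits involved lie in $\Omega$, so

$$
\cos^2\delta\ge1-\frac{\kappa^2}{\nu^2}\ge\frac1{1+\nu^2}=:c^2 .
$$

By (iii), $|S_x|\le(1-y)\,m(x+y)/(2c)$, while $\varphi(y,x)\ge c\,y\,m(x+y)$. It suffices to show that $(1-y)(1+\nu^2)\le2y$.

Since $V>\nu$ and $x\ge1$, one has $\nu^2<2y^2/(1+y)$. This forces $y>0.4$ and reduces the claim to $2y^3+y^2+2y\ge1$, which holds for $y\ge0.4$. Thus

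$$
\left|\int_y^{y_1}K(x,\eta)\,d\eta\right|\le\varphi(y,x). \tag{11}
$$

*Case 3: $y>y_1$.* Here $S_y=0$. If $x>1$, then $S_x=0$. If $x<1$, then $|S_x|=\varphi(y_1,x)\le\varphi(y,x)$ by (ii). ∎

**Proof of Theorem 1.** A transfer of cost at most $C$ stays in $\Omega$. The inequalities of Lemma 2 are those of Lemma 1 with $f=S$ and $L=1$. By Eq. (10), $S+\kappa\vartheta$ differs by $C$ between the conics, so the cost is at least $C$.

A single impulse must occur at a radius $r\le Q_1<Q_2$, so the outer conic is not circular. Near that conic, Lemma 2 gives $G(q)<1=G(Q)$, and convexity gives $G(r)<1$. On the adjoining part of the impulse, $S+\kappa\vartheta$ therefore changes strictly more slowly than the cost accumulates. Hence the impulse exceeds $C$. ∎

### C. Range of validity

**Proposition 1.** *Let $q_1<q_2$ and $Q_1<Q_2$. Condition (H) holds in either of the following cases:*

1. $Q_2\le1.7\,q_1$ *and* $\psi\le\frac16\ln(h_2/h_1)$;
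2. $Q_2\le1.3\,q_1$ *and* $\psi\le\frac13\ln(h_2/h_1)$.

*Proof.* Put $q_1=1$ and $\rho=Q_2$. Then $\beta_1^2=2/[\rho(1+\rho)]$, $\alpha_2=\rho\beta_1$, $\alpha_1\ge1$ and $\beta_2\le\rho^{-1/2}$.

The function $\Psi$ is the integral of $\kappa/(v\sqrt{v^2-\kappa^2})$ over the two speed intervals, so $\Psi(\kappa)\ge(\kappa/\alpha_2)\ln(h_2/h_1)$. The root of Eq. (4) therefore exists and is at most $\alpha_2\psi/\ln(h_2/h_1)$ whenever this bound is below $\beta_1$. Also,

$$
C\le\frac{C_0}{\sqrt{1-\kappa^2/\beta_1^2}},\qquad C_0\le\alpha_2-\sqrt\rho\,\beta_1 .
$$

Equation (2) gives $V_1-\beta_1\ge(2+1/\rho)(\alpha_2-\alpha_1)$. Together with $V_2=\beta_2$, this yields

$$
V_1+V_2-3C_0\ge B:=4\beta_1-2\rho^{-1/2}-(1-1/\rho)(\alpha_2-1).
$$

All these bounds are weakest at the largest admissible $\rho$, where they take the following values.

| Case | $\beta_1>$ | $\kappa<$ | $C_0<$ | $3(C-C_0)<$ | $B>$ | $\nu$ |
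|---|---|---|---|---|---|---|
| 1 | 0.660 | 0.188 | 0.262 | 0.035 | 1.056 | 0.5 |
| 2 | 0.817 | 0.355 | 0.131 | 0.044 | 1.502 | 0.7 |

In both rows, $B-3(C-C_0)>2\nu$ and $\kappa^2(1+\nu^2)<\nu^4$. ∎

## IV. Dependence on the departure epoch

The two-impulse transfer attains $C$ if the phase of the arrival moon can be chosen, as it is in [6, 9]. The same cost can be attained when that phase is imposed. Let $T_t$ be the period of the transfer ellipse, and set

$$
N=\left\lceil\frac{P_a}{T_2-T_1}\right\rceil,\qquad t_{\max}=(N+1)T_1+T_2+\tfrac12T_t+P_a. \tag{12}
$$

**Theorem 2.** *Let the conics of $z_d$ and $z_a$ satisfy (H), and let the initial phases of both moons be arbitrary.*

*(a) At two epochs in every revolution of the departure moon, there is a transfer from $z_d$ to $z_a$ with at most three impulses, cost exactly $C$ and duration at most $t_{\max}$.*

*(b) At every departure epoch, there is a transfer with at most four impulses, cost at most $C_0+(2/h_d)\sin(\psi/2)$ and duration at most $t_{\max}+T_d$.*

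*Proof.* (a) The periapsis of the departure conic lies on the line of nodes twice per revolution of its moon. Choose either epoch. The arrival conic has its periapsis in the same direction for a sequence of crossing times spaced by $P_a$.

Flown directly, the two-impulse transfer reaches the required inertial state after a time $t_0\le T_1+T_2+T_t/2$. It remains to delay the arrival to one of the times in that sequence.

Interrupt one of the impulses, coast for $N$ complete revolutions on the current ellipse, and then finish the impulse. The cost and the final state do not change. As the interruption moves through the first impulse and then the second, the period of the phasing ellipse passes continuously from $T_d$ to $T_a$. The available delays therefore include $[NT_1,\,NT_1+P_a]$. This interval has length $P_a$, so it contains a suitable delay.

(b) At one of its two nodes, the departure conic has $r\ge h_d^2$ and hence transverse speed at most $1/h_d$. Rotate the velocity there about the radius, through the angle $\psi$, into the arrival plane. This costs at most $(2/h_d)\sin(\psi/2)$ and preserves the apsidal radii. The remaining problem is coplanar, so the construction in (a) applies with any direction of periapsis and costs $C_0$. ∎

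The theorem requires neither an intersection of the conics nor any arithmetic condition on the periods of the moons. It therefore also applies to resonant moons.

## V. Dependence on the trajectory pattern

The cost $C(z_d,z_a)$ does not depend on the epoch. To minimize it over the two maps, the following is assumed.

**(A2)** For every pair in $D_d\times D_a$, the conics are prograde ellipses that satisfy (H) and $n_2^2Q_2^3\le1\le n_1^2q_1^3$.

The last condition says, up to the mass ratios, that the conics lie between the orbits of the moons.

**Lemma 3.** *Within the range allowed by (A2), $C$ strictly increases with $h_2$ along each line $E_2-n_2h_2=\mathrm{const}$. It strictly decreases with $h_1$ along each line $E_1-n_1h_1=\mathrm{const}$.*

*Proof.* Since $\partial g/\partial\kappa=-\arccos(\kappa/v)$, the $\kappa$-derivative of $S(x_2,y_2)+\kappa\psi$ is $\psi-\Psi(\kappa)=0$. Derivatives of $C$ with respect to the apsides can therefore be taken at fixed $\kappa$.

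For the conic being varied, drop the subscript and set

$$
\ell(\omega)=C_h+\omega C_E,\qquad R_P=x\cos\delta(x,y),\qquad R_A=y\cos\delta(y,x).
$$

The required derivative is $\ell(n)$. Along the line, $e^2=1+2Eh^2$ is a nonconstant polynomial in $h$, so circular conics are isolated. It suffices to take $x>y$.

A tangential impulse at the apsis $1/u$ has $dE=hu^2\,dh$. Consequently,

$$
\ell(hx^2)=-C_y/m,\qquad \ell(hy^2)=-C_x/m .
$$

*Outer conic.* Lemma 2 gives $\ell(hy^2)=R_A$ and $|\ell(hx^2)|\le R_P$. Since $\ell$ is affine,

$$
\ell(n)=(1-\lambda)R_A+\lambda\,\ell(hx^2),\qquad \lambda=\frac{n/h-y^2}{x^2-y^2}.
$$

If $\lambda\le0$, use $R_P^2-R_A^2=x^2-y^2$ and $R_A^2=y^2-\kappa^2/h^2$ to obtain

$$
\ell(n)\ge R_A+\lambda(R_P-R_A)=\frac{R_AR_P-\kappa^2/h^2+n/h}{R_P+R_A}>0 .
$$

The last step holds because $\delta<45^\circ$ implies $R_P\ge R_A\ge\kappa/h$.

If $\lambda>0$, the bound $n\le y^{3/2}$ gives

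$$
\lambda\le\frac{y^{3/2}}{2s\left(\sqrt{s/2}+\sqrt y\right)}\le\frac{y}{4s}\le\frac18 .
$$

Thus $\ell(n)\ge\frac78R_A-\lambda x\ge\left(\frac{7}{8\sqrt2}-\frac14\right)y>0$.

*Inner conic.* Differentiating Eq. (9), evaluated at $(x_2,y_2)$, with respect to the inner apsides gives

$$
C_{y_1}=\varphi(x_1,y_1),\qquad C_{x_1}=\varphi(y_2,x_1)+\int_{y_2}^{y_1}K(x_1,\eta)\,d\eta .
$$

Equation (11), applied to the transfer ellipse, gives $C_{x_1}\ge0$. Property (i) gives $C_{x_1}\le\varphi(y_1,x_1)$. Hence

$$
\ell(hx^2)=-R_P<-R_A\le\ell(hy^2)\le0 .
$$

The affine function $\ell$ is therefore negative for all $\omega>hy^2$. Since $n\ge x^{3/2}>hy^2$, it follows that $\ell(n)<0$. ∎

Define the optimal cost between the two manifolds by

$$
C_*=\min_{\Gamma_d\times\Gamma_a}C. \tag{13}
$$

**Theorem 3.** *Assume (A1) and (A2).*

*(a) For nonempty compact sets $F_d\subset D_d$ and $F_a\subset D_a$, such as closed lobes, the minimum of $C$ on $F_d\times F_a$ is attained only on $\partial F_d\times\partial F_a$.*

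*(b) Every transfer through the two gateways costs at least $C_*$, whatever the patterns, epochs and thrust program. The inequality is strict if the transfer has a single impulse or if either crossing is interior to its disk.*

*(c) Let any adjacent departure pattern and any adjacent arrival pattern be prescribed. For all large $k$, there are trajectories with these patterns that make $k+O(1)$ turns near each Lyapunov orbit and satisfy*

$$
C(z_d,z_a)\le C_*+O\left(\Lambda_d^{-k}+\Lambda_a^{-k}\right).
$$

*They can be joined at this cost with at most three impulses, twice per revolution of the departure moon, for every phase of the arrival moon.*

*Proof.* (a) The minimum exists by continuity. Suppose that a minimizing pair has $z_d$ interior to $F_d$. Keep its position and rotating-frame speed fixed, and vary the angle $\chi$ between the rotating-frame velocity and the prograde transverse direction. Small variations stay in $F_d$ and preserve $E-nh$, while

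$$
h=r\,(nr+v_{\rm rot}\cos\chi).
$$

Thus $h$ can be decreased unless $\chi=\pi$. Ahead of the moon, $\chi=\pi$ means that the spacecraft is approaching it, which contradicts the outward crossing. Lemma 3 then gives a smaller cost, a contradiction.

At an interior point of $F_a$, $h$ can be increased unless $\chi=0$. That direction leads away from the moon and contradicts the inward crossing. Lemma 3 again gives a smaller cost.

(b) Apply (a) to the full disks, and then apply Theorem 1.

(c) Fix a minimizing pair in Eq. (13), and let $z_*\in\Gamma_d$ be its departure state. Consider the return map of the departure Lyapunov orbit within its energy level. A $C^2$ diffeomorphism of the plane is $C^1$-conjugate to its linear part near a hyperbolic fixed point [18]. In suitable local coordinates, the return map is therefore

$$
(\sigma,\tau)\mapsto(\sigma/\Lambda_d,\ \Lambda_d\tau).
$$

By adjacency, the flow carries part of the pattern, without impact, onto a neighborhood of a point $(\sigma_0,0)$. The manifold trajectory through $z_*$ passes through a point $(0,\tau_0)$.

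For large $k$, the point $(\sigma_0,\tau_0\Lambda_d^{-k})$ lies in that neighborhood, so its trajectory has the prescribed pattern. After $k$ returns it is at $(\sigma_0\Lambda_d^{-k},\tau_0)$. By transversality, it then crosses the SoI within $O(\Lambda_d^{-k})$ of $z_*$. By (A1), this crossing lies in $D_d$.

The arrival trajectory is constructed in the same way with time reversed. Since $C$ is locally Lipschitz in the crossing states, the estimate follows. Theorem 2(a) supplies the connections. ∎

The trajectories in (c) follow the given asymptotic trajectory, then the Lyapunov orbit, and then the optimal manifold trajectory. They make no further revolutions about the moon. A tolerance $\varepsilon$ on the cost requires only $O(\log(1/\varepsilon))$ turns near each gateway.

The search over two planar maps and the departure epoch thus reduces to a search over two closed curves. For a pattern that is not adjacent, part (a) reduces the search to the boundary of its own lobes. The trade-off between departure and arrival options reported in [9] also disappears, because Theorem 2 connects every pair.

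## VI. Application to Ganymede and Europa

The values in this section are hand evaluations of the formulas for one representative pair of conics. No CR3BP trajectories have been propagated, so they are not a computation of $C_*$.

The unit of length is the orbital radius of Europa, and the unit of speed is 13.74 km/s. The orbital data of [6] give $\psi=0.0060$ rad. Take

$$
(q_1,Q_1)=(1.029,\ 1.275),\qquad (q_2,Q_2)=(1.242,\ 1.513).
$$

The radii 1.275 and 1.242 are isoline values used in [9]. The other two are chosen so that the Tisserand parameters match the Jacobi constants used there, 3.0024 and 3.0075. The cost of 0.94 km/s quoted from [6] belongs to a more energetic departure and is not comparable.

The speeds are $\alpha_1=1.03710$, $\alpha_2=1.07557$, $\beta_1=0.73150$ and $\beta_2=0.77196$. Equations (4) and (5) give $\kappa=0.0564$ and $C=0.07910$. The minimum of Eq. (3) is $\Delta v=0.08020$, at $u\approx0.7937$.

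| Transfer | $\Delta v$ (km/s) | Phase of Ganymede | Phase of Europa |
|---|---|---|---|
| Best single impulse | 1.102 | specific values | specific values |
| Two impulses | 1.086 | twice per revolution | specific values |
| Theorem 2(a) | 1.086 | twice per revolution | arbitrary |
| Theorem 2(b) | at most 1.155 | arbitrary | arbitrary |

The saving is about 15 m/s, and Theorem 1 shows that no thrust program can save more for these conics. The larger gain is in availability, since the optimum can be flown every 3.58 days. Equation (12) gives $N=3$ and at most 29.5 days between the crossings. Without phasing revolutions, the bound is 12.7 days.

The conditions in (A2) hold with a wide margin around this example. They are met by all prograde conics with

$$
1\le q_1\le1.08,\qquad Q_1\le1.28,\qquad q_2\ge1.2,\qquad 1.4\le Q_2\le1.59 .
$$

Indeed, $\ln(h_2/h_1)>0.049$ in this range, so the first case of Proposition 1 applies. For a particular pair of maps, (A1) and (A2) must be checked from the propagated crossing states.

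The second case of Proposition 1 accommodates the radius ratios of adjacent moons from Mimas to Dione. There the conics do not intersect [7], and single-impulse access maps are empty.

## VII. Outward versus inward transfers

Theorems 1 and 2 hold in both directions. For Theorem 3, reflect each CR3BP about its planet–moon line and reverse time. This symmetry exchanges stable and unstable manifolds, turns landings into takeoffs and moves the crossings behind the moons. It preserves $J$, $E$ and $h$. Outward transfers at the same Jacobi constants therefore have the same optimal cost $C_*$.

## VIII. Conclusions

Under (A1) and (A2), the minimum-$\Delta v$ problem for direct transfers with prescribed patterns reduces to an explicit cost function on the boundaries of the lobes. The overall optimum lies on the invariant manifolds and is strictly below the cost of every single-impulse connection. All adjacent patterns approach that optimum. The transfers exist twice per revolution of the departure moon for any phase of the arrival moon, and one further impulse makes every epoch feasible.

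The results concern the patched model, with planar patterns and no thrust inside the spheres of influence. They do not bound powered flybys or resonant tours, which can be much cheaper [3, 4]. In a higher-fidelity model, any additional acceleration $\mathbf f$ acts as thrust in Theorem 1. Hence $\Delta v\ge C-\int|\mathbf f|\,dt$ remains valid, with $C$ computed from terminal osculating conics that satisfy (H). The multi-revolution transfers constructed here would still need to be screened for close encounters and corrected in such a model.
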